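\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\lp}{\mathrm{loop}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Map}{\mathrm{Map}_*}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\su}{\mathsf{succ}}
\newcommand{\pre}{\mathsf{pred}}
\newcommand{\Sm}{{\textstyle\bigwedge}}
\newcommand{\We}{{\textstyle\bigvee}}
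\newcommand{\Cu}{{\textstyle\bigodot}}
\newcommand{\defeq}{\vcentcolon\equiv}

\begin{document}

\title[Construction of unordered smash products]
{Construction of unordered smash products in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the smash product of a family of pointed types indexed by an
arbitrary finite type, with no ordering and with the number of factors a
variable. We prove a Fubini theorem and a coherence theorem for it.
As an application we construct Steenrod's reduced powers at all odd primes and
prove their Cartan formula and Adem relations.
Only univalence and pushouts are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In point-set topology the smash product $X_1\wedge\dots\wedge X_n$ is a quotient
of the cartesian product, and the symmetric group permutes the factors with
nothing to be checked. In homotopy type theory the quotient is a homotopy
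colimit, and an action of $\Sigma_n$ is a family over the type $B\Sigma_n$ of
$n$-element types. To produce the action we must form the smash product of a
family indexed by a type $I$ that has $n$ elements but comes with no ordering.
We call this an \emph{unordered smash product}. Its evident description is a
colimit over the subsets of $I$, which involves coherence data up to dimension
$n$. For variable $n$ this is an instance of the problem of infinite coherence
surveyed in \cite{Buchholtz}.

The gap matters for synthetic homotopy theory, since the action of $\Sigma_n$ on
a smash power is the source of power operations. Steenrod's operations at a
prime $p$ come from the case $n=p$ \cite{SE}.

The case of two factors is understood. Brunerie \cite{Brunerie17} used smash
products indexed by two-element types to define the Steenrod squares.
Ljungstr\"om and W\"arn \cite{LW} proved the properties of the squares, by way
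of a Fubini theorem for joins indexed by two-element types. For ordered smash
products, the pentagon and hexagon identities were a long-standing difficulty
\cite{Brunerie16,vanDoorn}, resolved by Ljungstr\"om \cite{Ljungstrom}. These
identities give only the lowest-dimensional part of an action of $\Sigma_n$.
Related unordered constructions have been treated one cardinality at a time;
see \cite{Paupa} for third symmetric products. To our knowledge there has been
no construction of unordered smash products for variable $n$, and none of the
reduced powers for a variable odd prime.

We give both. A single term defines the smash product over every nonempty finite
type. It satisfies a Fubini theorem, and natural comparison maps between
iterated smash products are unique up to homotopy. In every
$(\infty,1)$-topos it yields the usual action of $\Sigma_n$. No coherence cell
of high dimension is ever written down.

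The method comes from the construction of the circle by Bezem, Buchholtz,
Grayson and Shulman \cite{BBGS}. To map out of the connected type of
$\ZZ$-torsors, they enlarge the desired value by auxiliary data until the type
of choices is contractible, and they check contractibility at the base point.
Variants of this argument construct deloopings in \cite{BCFR,Warn}. We apply it
to $B\Sigma_n$, the type of $\Sigma_n$-torsors, whose base point is the ordered
case. What is new is the choice of auxiliary data. It rests on a vanishing
theorem for an infinite torus (Theorem~\ref{thm:vanish}), which is an unstable
form of the classical fact that $H^*(G;\ZZ G)=0$ for $G$ free abelian of
infinite rank; see \cite{Klein} for the corresponding stable invariant.
The passage from power operations to the reduced powers follows the classical
accounts \cite{SE,BM}.

We assume familiarity with \cite{HoTT}. We work with univalent universes and
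pushouts, so that sequential colimits, truncations and Eilenberg--Mac~Lane types
are available. We use no choice, excluded middle, resizing or Whitehead
principle. Section~\ref{sec:statement} states the results,
Section~\ref{sec:aux} collects auxiliary facts, and Section~\ref{sec:main}
contains the main proofs. Section~\ref{sec:topos} treats the interpretation in
higher toposes, and Section~\ref{sec:conclusion} lists what remains open.

\section{Precise formulation and discussion}\label{sec:statement}

Fix a universe $\UU$. We write $\UU_*$ for its pointed types and $\Map(X,Y)$ for
the pointed type of pointed maps. Equations between pointed maps are meant in
this type. An \emph{ordering} of a type $I$ is an equivalence $\Fin(n)\simeq I$
with $n\geq1$. An \emph{index type} is a type that merely has an ordering. Index
types have decidable equality. To prove a proposition about an index type, we
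may assume that an ordering is given. (We leave aside the empty smash product,
which is $\mathbb S^0$.)

\subsection{Preview of the construction}

An ordering of $I$ gives a smash product together with a map $\pi$ from the
cartesian product. If such pairs had no automorphisms, we could hope to forget
the ordering. But they do have automorphisms. For two circles, the self-maps of
$\mathbb S^2$ under the torus form the type $(\Omega^2\mathbb S^2)^2$. They come
from maps out of the axes $\S^{\,}$\negthickspace\negthickspace$\phantom{.}$%
that $\pi$ collapses.

To remove these maps we let the factors move independently. Let $B$ be a pointed
type. Replace each factor $X_i$ by the family $(\pt=b_i)_+\wedge X_i$, depending
on its own variable $b_i:B$. The part of the product where the $i$th coordinate
is the base point does not depend on $b_i$. A map from that part into the smash
product therefore produces sections over the $i$th copy of $B$. We will find a
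$B$ for which the type of these sections is contractible. The smash product of
the moving factors is then characterized by a universal property that does not
mention an ordering. Taking a wedge over all the $b_i$ recovers the smash
product of the $X_i$.

\subsection{Smash operations}

For $A:C\to\UU_*$, the \emph{wedge} $\We_{c}A(c)$ is the pushout of
$1\leftarrow C\to\sum_c A(c)$, with inclusions $\inc_c$. A family of pointed
maps $f(c):A(c)\to X$ is a \emph{wedge decomposition} of $X$ if the induced map
from the wedge is an equivalence. Equivalently,
$\Map(X,Z)\to\prod_c\Map(A(c),Z)$ is an equivalence for every $Z$.

For families $R,S$ of types over the same base, put
\[
  \Hom(R,S)\defeq\prod_c\bigl(R(c)\to S(c)\bigr).
\]
These are unpointed maps. Given an index type $I$ and types $C_i$ for $i:I$, we
write an element of $\prod_jC_j$ as $(c',x)$ when we wish to separate its $i$th
coordinate $x$ from the others.

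\begin{definition}
A family $S:\prod_iC_i\to\UU$ is \emph{null} if, for every $i:I$ and every
choice $c'$ of the other coordinates, the type $\prod_{x:C_i}S(c',x)$ is
contractible.
\end{definition}

\begin{definition}
An \emph{operation} on an index type $I$ consists of:
\begin{itemize}
\item a pointed type $\Phi(X)$ for each $X:I\to\UU_*$;
\item a pointed map $\Phi(f):\Phi(X)\to\Phi(Y)$ for each family of pointed maps
  $f_i:X_i\to Y_i$, with paths $\Phi(\id)=\id$ and $\Phi(gf)=\Phi(g)\Phi(f)$;
\item maps $\pi:\prod_iX_i\to\Phi(X)$, with homotopies
  $\Phi(f)\circ\pi\sim\pi\circ\prod_if_i$.
\end{itemize}
A \emph{morphism} $\alpha:\Phi\to\Phi'$ consists of pointed maps
$\alpha_X:\Phi(X)\to\Phi'(X)$, with paths $\alpha_Y\Phi(f)=\Phi'(f)\alpha_X$ and
homotopies $\alpha_X\circ\pi\sim\pi'$. No further coherence is required in
either case.
\end{definition}

Morphisms compose. A morphism whose components are equivalences has an inverse
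morphism.

\begin{definition}\label{def:smash}
An operation $\Phi$ is a \emph{smash operation} if the following propositions
hold for all types $C_i:\UU$ and families $A_i:C_i\to\UU_*$. For
$c:\prod_iC_i$ we write $A(c)$ for the family $i\mapsto A_i(c_i)$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Given wedge decompositions $f_i(x):A_i(x)\to X_i$, $x:C_i$, the
  maps $\Phi\bigl((f_i(c_i))_i\bigr):\Phi(A(c))\to\Phi(X)$ form a wedge
  decomposition indexed by $c:\prod_iC_i$.
\item\label{S2} For every null family $S$ over $\prod_iC_i$, precomposition with
  $\pi$ is an equivalence
  \[
    \Hom\bigl(\Phi(A(-)),S\bigr)\to
    \Hom\Bigl({\textstyle\prod_i}A_i(-),S\Bigr).
  \]
\end{enumerate}
\end{definition}

Given an operation $\Psi$ on $I$ and operations $\Phi_i$ on $J_i$, their
\emph{composite} is the operation $X\mapsto\Psi(i\mapsto\Phi_i(X_{i,-}))$ on
$\sum_iJ_i$. Its map $\pi$ is $\pi^\Psi\circ\prod_i\pi^{\Phi_i}$.

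\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item\label{it:ex} The identity and the binary smash product are smash
  operations, and so is every composite of smash operations.
\item\label{it:exist} There is a function assigning to every index type $I$ a
  smash operation $\Sm_I$ on $I$. Its maps $\pi$ are pointed.
\item\label{it:unique} For any two smash operations $\Phi,\Phi'$ on $I$ there is
  a morphism $\Phi\to\Phi'$ whose components are equivalences. Any two morphisms
  $\Phi\to\Phi'$ have equal components.
\end{enumerate}
\end{theorem}

All assertions of existence here are constructions, not mere existence. In
particular $I\mapsto\Sm_{i:I}X$ is a family over $B\Sigma_n$, so it is a fully
coherent action of $\Sigma_n$. Its wedge is the extended power of $X$.

\begin{corollary}\label{cor:fubini}
Each ordering of $I$ gives an equivalence
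$\Sm_{i:I}X_i\simeq X_1\wedge(X_2\wedge\cdots\wedge X_n)$. For index types $I$
and $J_i$ there is a Fubini equivalence
\[
  \Sm_{(i,j):\sum_iJ_i}X_{ij}\;\simeq\;\Sm_{i:I}\Sm_{j:J_i}X_{ij}.
\]
These equivalences are natural in $X$ and commute with $\pi$. For a triple sum,
the two ways of applying the Fubini equivalence twice agree.
\end{corollary}

\begin{proof}
All the expressions are smash operations by (\ref{it:ex}) and (\ref{it:exist}),
so (\ref{it:unique}) gives the equivalences. Applying a morphism to the outer
operation of a composite, or morphisms to the inner ones, gives a morphism of
composites, by functoriality and the naturality of $\pi$. Hence the last claim
also follows from (\ref{it:unique}).
\end{proof}

The same argument gives the pentagon and hexagon of \cite{Ljungstrom}.

\subsection{The reduced powers}

Let $p$ be an odd prime, $K_m\defeq K(\FF_p,m)$, and
$H^m(X)\defeq\lVert X\to K_m\rVert_0$. Let $\sigma:H^1(\Sc)$ be the standard
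generator. We omit pullbacks along product projections from the notation.

\begin{theorem}\label{thm:steenrod}
There are additive maps $P^i:H^m(X)\to H^{m+2i(p-1)}(X)$, for $i\geq0$, natural
in the type $X$, with the following properties.
\begin{enumerate}
\item $P^0=\id$. If $m=2i$ then $P^ix=x^p$, and if $m<2i$ then $P^ix=0$.
\item Stability: $P^i(\sigma x)=\sigma P^ix$ in $H^*(\Sc\times X)$.
\item The Cartan formula: $P^k(xy)=\sum_{i+j=k}P^ix\,P^jy$.
\item The Adem relations: for $r<pk$,
\[
  P^rP^k=\sum_{0\leq j\leq r/p}(-1)^{r+j}
  \binom{(p-1)(k-j)-1}{r-pj}P^{r+k-j}P^j.
\]
\end{enumerate}
The prime $p$ may be a variable of the theory.
\end{theorem}

\section{Auxiliary results}\label{sec:aux}

\subsection{Binary smash products and null families}

The smash product $X\wedge Y$ is the pushout of
$1\leftarrow X\vee Y\to X\times Y$. It is functorial, and the quotient map $\pi$
is natural. Currying along $\pi$ underlies an equivalence
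\begin{equation}\label{eq:adj}
  \Map(X\wedge Y,Z)\simeq\Map(X,\Map(Y,Z)),
\end{equation}
natural in all three variables \cite[\S4.3]{vanDoorn}. In particular, for a type
$A$, the type $A_+\wedge Y$ is the wedge of the constant family $Y$ over $A$.

Sequential colimits commute with $\Sigma$-types and identity types \cite{SDR},
and hence with finite products, fibers and equalizers. They also commute with
pushouts. Thus $(-)\wedge Y$ preserves sequential colimits.

\begin{lemma}\label{lem:null}
Let $S$ be a null family over $\prod_iC_i$.
\begin{enumerate}
\item\label{n1} If a family $R$ does not depend on the $i$th coordinate, for
  some $i$, then $\Hom(R,S)$ is contractible.
\item\label{n2} The type $\prod_cS(c)$ is contractible. So $S$ is a pointed
  family in a unique way.
\item\label{n3} For a pointed family $R$, the forgetful map
  $\prod_c\Map(R(c),S(c))\to\Hom(R,S)$ is an equivalence.
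\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{n1}), we have
$\Hom(R,S)\simeq\prod_{c'}\bigl(R(c')\to\prod_xS(c',x)\bigr)$. For (\ref{n2}),
take $R=1$ and use that $I$ is merely inhabited. The fibers of the map in
(\ref{n3}) are identity types of $\prod_cS(c)$.
\end{proof}

\subsection{Fixed points}

\begin{lemma}\label{lem:fix}
Let $D$ be a contractible type with a map $\delta:D\to D$. Let $E$ be a family
over $D$ with maps $\tau_d:E(d)\to E(\delta d)$. Suppose that, for some $d$, the
colimit of $E(d)\to E(\delta d)\to E(\delta^2d)\to\cdots$ is contractible. Then
the following type is contractible:
\[
  \sum_{e:\prod_dE(d)}\;\prod_d\;\tau_d(e(d))=e(\delta d).
\]
\end{lemma}

\begin{proof}
By univalence we may assume $D=1$ and $\delta=\id$. Then $E$ is a single type
with an endomorphism $\tau$, and the displayed type is
$\mathrm{Fix}\defeq\sum_{a:E}(\tau a=a)$.

Both $\tau$ and the identity are maps from the sequence
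$E\xrightarrow{\tau}E\xrightarrow{\tau}\cdots$ to itself, with reflexivity
filling the squares. Their levelwise equalizer is the sequence with terms
$\mathrm{Fix}$ and transition map
$(a,q)\mapsto(\tau a,\mathrm{ap}_\tau q)$. Its colimit is the equalizer of two
self-maps of a contractible type, so it is contractible.

The transition map is homotopic to the identity. Indeed, a path from
$(\tau a,\mathrm{ap}_\tau q)$ to $(a,q)$ is given by $q$ together with the
trivial equation $\mathrm{ap}_\tau q\cdot q=\mathrm{ap}_\tau q\cdot q$. So
$\mathrm{Fix}$ is equivalent to that colimit.
\end{proof}

\subsection{Sections over the circle and the infinite torus}

For $x:\Sc$ the set $\pt=x$ is a $\ZZ$-torsor. By \cite{BBGS} we may even take
$\Sc$ to be the type of $\ZZ$-torsors. The next lemma says that a point of a
wedge of copies of $Y$ indexed by $\ZZ$, if it is fixed by translation, is the
base point. We need the path as data, uniformly in $Y$.

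\begin{lemma}\label{lem:circle}
For every pointed type $Y$ and every $s:\prod_{x:\Sc}(\pt=x)_+\wedge Y$ there is
a path $s(\pt)=\pt$.
\end{lemma}

\begin{proof}
Put $W\defeq\NN_+\wedge Y$. The successor function induces $\su:W\to W$. The
pointed map $\NN_+\to\NN_+$ sending $m+1$ to $m$ and $0$ to the base point
induces $\pre:W\to W$. We have $\pre\circ\su\sim\id$.

Let $D\defeq\sum_{x:\Sc}(\pt=x)$, which is contractible. Put
$d_0\defeq(\pt,\refl)$ and $\delta(x,a)\defeq(x,\lp^{-1}\cdot a)$. For
$d=(x,a)$, the map $m\mapsto\lp^m\cdot a$ induces a pointed map
\[
  j_d:W\to(\pt=x)_+\wedge Y,
  \qquad\text{and}\qquad j_{\delta d}\circ\su\sim j_d.
\]
Let $E(d)$ be the fiber of $j_d$ over $s(x)$. The homotopy gives maps
$\tau_d:E(d)\to E(\delta d)$ lying over $\su$.

The maps $m\mapsto m-k$ exhibit $\ZZ$ as the colimit of $\NN\to\NN\to\cdots$
along the successor. So the maps $j_{\delta^kd_0}$ exhibit
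$(\pt=\pt)_+\wedge Y$ as the colimit of $W\to W\to\cdots$ along $\su$. Taking
fibers over $s(\pt)$, we see that the colimit of the $E(\delta^kd_0)$ is
contractible. Lemma~\ref{lem:fix} now gives a section $e$ of $E$ with
$\tau_d(e(d))=e(\delta d)$.

Let $w(d):W$ be the first component of $e(d)$, and put $w\defeq w(d_0)$. Then
$j_{d_0}(w)=s(\pt)$. Since $\delta d_0=d_0$, we also have
$\su(w)=w(\delta d_0)=w$. It follows that
\[
  \pre(w)=\pre(\su(w))=w.
\]
Every element of $\NN_+$ reaches the base point under iterated predecessor. So
the colimit of $W\to W\to\cdots$ along $\pre$ is $1\wedge Y$, which is
contractible. By Lemma~\ref{lem:fix} with $D=1$, the type of fixed points of
$\pre$ is contractible. Both $w$ and the base point are fixed, so $w=\pt$.
Therefore $s(\pt)=j_{d_0}(w)=\pt$.
\end{proof}

The lemma does not say that the section $s$ itself is trivial. For that we need
infinitely many circles.

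\begin{definition}
Put $T^0\defeq1$ and $T^{k+1}\defeq T^k\times\Sc$. Let $B$ be the colimit of the
$T^k$ along the maps $u\mapsto(u,\pt)$, with structure maps $\iota_k:T^k\to B$,
pointed by $\iota_0$. For a pointed type $Y$ and $b:B$, put
\[
  FY(b)\defeq(\pt=b)_+\wedge Y.
\]
\end{definition}

\begin{theorem}\label{thm:vanish}
For every pointed type $Y$, the type $\prod_{b:B}FY(b)$ is contractible.
\end{theorem}

\begin{proof}
The type is the limit of the tower of types
$\Gamma_k\defeq\prod_{u:T^k}FY(\iota_ku)$ under restriction. If each transition
map of a tower is homotopic to a constant map, with value $g_k$ say, then the
limit is equivalent to $\prod_k\sum_{s:\Gamma_k}(g_k=s)$ and so is contractible.
Hence it suffices to give, for each $s:\Gamma_{k+1}$ and $u:T^k$, a path
$s(u,\pt)=\pt$.

The part of the sequence defining $B$ that starts at $T^{k+1}$ is equivalent to
the product of $T^{k+1}$ with the whole sequence. So there is an equivalence
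$B\simeq T^{k+1}\times B$ taking $\iota_{k+1}(u,x)$ to $((u,x),\pt)$. This gives
\[
  \bigl(\pt=\iota_{k+1}(u,x)\bigr)\simeq(\pt=x)\times G(u),
  \qquad G(u)\defeq(\pt=u)\times\Omega B,
\]
and therefore pointed equivalences
\[
  FY(\iota_{k+1}(u,x))\simeq(\pt=x)_+\wedge\bigl(G(u)_+\wedge Y\bigr).
\]
Apply Lemma~\ref{lem:circle} to the type $G(u)_+\wedge Y$ and the section
$s(u,-)$.
\end{proof}

The construction $F$ is functorial in $Y$. There are natural pointed maps
$\varepsilon_b:FY(b)\to Y$, equal to the identity on each summand, and
$\eta:Y\to FY(\pt)$, the summand at $\refl$. They satisfy
$\varepsilon_{\pt}\eta=\id$. The maps $\varepsilon_b$ form a wedge decomposition
of $Y$, because
\[
  \prod_b\Map(FY(b),Z)\simeq\prod_b\bigl((\pt=b)\to\Map(Y,Z)\bigr)
  \simeq\Map(Y,Z).
\]

\subsection{Cohomology}\label{sec:cohomology}

We use the following known facts.
\begin{enumerate}[label=(C\arabic*)]
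\item\label{C1} $H^*(X)$ is a graded commutative $\FF_p$-algebra. In positive
  degrees its product is induced by pointed maps
  ${\smile}:K_m\wedge K_n\to K_{m+n}$. The map
  $K_k\times K_{k-1}\to(\Sc\to K_k)$, $(a,b)\mapsto a+\sigma\smile b$, is an
  equivalence \cite{LM}. In particular $H^*(\Sc\times X)$ is free over $H^*(X)$
  on $1$ and $\sigma$.
\item\label{C2} If $Z$ is a pointed $n$-type and $1\leq m\leq n$, then
  $\Map(K_m,Z)$ is an $(n-m)$-type. We have $H^k(K_m)=0$ for $0<k<m$, and
  $H^m(K_m)$ is spanned by the class of the identity \cite{BDR}.
\item\label{C3} Two pointed maps into a loop space that are homotopic as
  unpointed maps are equal as pointed maps (Cavallo; see \cite{BLM}).
\item\label{C4} An oriented circle bundle $E\to Y$ has an exact Gysin sequence
  \[
    \cdots\to H^{k-2}(Y)\to H^k(Y)\to H^k(E)\to H^{k-1}(Y)\to\cdots,
  \]
  whose first map is multiplication by the Euler class \cite{Brunerie16,LM}. The
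  underlying Thom isomorphism is proved fiber by fiber, so this applies to any
  pullback of the path fibration of $K(\ZZ,2)$.
\end{enumerate}

Let $L$ be the type of $\ZZ/p$-torsors, which is a model of $K_1$. Let
$v:H^1(L)$ be the class of the identity and $u:H^2(L)$ its Bockstein.

\begin{lemma}\label{lem:kunneth}
$H^*(X\times L)$ is free over $H^*(X)$ on the classes $u^j$ and $vu^j$,
$j\geq0$. Its quotient by the ideal $(v)$ is $H^*(X)[u]$. For each unit $a$ of
$\FF_p$ there is a self-equivalence of $L$ that preserves the underlying sets of
torsors and multiplies $u$ and $v$ by $a$.
\end{lemma}

\begin{proof}
Put $Y\defeq X\times K(\ZZ,2)$, and let $z$ be the reduction of the universal
class. The pullback to $Y$ of the path fibration has total space $X$, and its
Euler class is a unit multiple of $z$. The map $H^*(Y)\to H^*(X)$ is split
surjective. By \ref{C4}, multiplication by $z$ is injective with cokernel
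$H^*(X)$. Induction on the degree gives $H^*(Y)=H^*(X)[z]$.

The connecting map $L\to K(\ZZ,2)$ of $\ZZ\xrightarrow{p}\ZZ\to\ZZ/p$ pulls $z$
back to $u$. Its fiber over the base point is a circle on which $v$ restricts to
$\sigma$. By \ref{C1} and connectedness, $(a,b)\mapsto a+v\smile b$ is an
equivalence from $K_k\times K_{k-1}$ to the maps from any fiber to $K_k$. Taking
the product over $Y$ shows that $H^*(X\times L)$ is free over $H^*(Y)$ on $1$ and
$v$. Since $p$ is odd, $v^2=0$, which identifies the quotient.

Finally, twisting the action on torsors by a suitable automorphism of $\ZZ/p$
multiplies $v$ by $a$, and hence also its Bockstein.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The ordered case}

We begin with part (\ref{it:ex}) of Theorem~\ref{thm:main}. The identity
operation on a one-element type clearly satisfies \ref{S1} and \ref{S2}.

\begin{lemma}
The binary smash product is a smash operation.
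\end{lemma}

\begin{proof}
Given wedge decompositions of $X_1$ and $X_2$, the naturality of \eqref{eq:adj}
gives
\begin{align*}
  \Map(X_1\wedge X_2,Z)
  &\simeq\prod_{c_1,c_2}\Map\bigl(A_1(c_1),\Map(A_2(c_2),Z)\bigr)\\
  &\simeq\prod_{c_1,c_2}\Map\bigl(A_1(c_1)\wedge A_2(c_2),Z\bigr),
\end{align*}
and identifies the composite with restriction. This is \ref{S1}.

For \ref{S2}, let $S$ be null over $C_1\times C_2$. The types $\Hom(1,S)$,
$\Hom(A_1,S)$ and $\Hom(A_2,S)$ are contractible by
Lemma~\ref{lem:null}(\ref{n1}). Since $\Hom(-,S)$ turns pushouts into pullbacks,
$\Hom(A_1\vee A_2,S)$ is contractible as well. The map
$\Hom(A_1\wedge A_2,S)\to\Hom(A_1\times A_2,S)$ is a pullback of
$\Hom(1,S)\to\Hom(A_1\vee A_2,S)$, so it is an equivalence.
\end{proof}

\begin{lemma}
A composite of smash operations is a smash operation.
\end{lemma}

\begin{proof}
Let $\Psi$ be a smash operation on $I$ and $\Phi_i$ one on $J_i$. Condition
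\ref{S1} follows by applying it first to each $\Phi_i$ and then to $\Psi$.

For \ref{S2}, let $S$ be null over $\prod_{i,j}C_{ij}$, and put
$C_i\defeq\prod_jC_{ij}$. Fixing the coordinates outside $C_i$ leaves a null
family over $\prod_jC_{ij}$. By Lemma~\ref{lem:null}(\ref{n2}), $S$ is therefore
also null as a family over $\prod_iC_i$. The map $\pi$ of the composite is
\[
  \prod_i\prod_jA_{ij}\longrightarrow\prod_i\Phi_i(A_{i,-})
  \longrightarrow\Psi\bigl(i\mapsto\Phi_i(A_{i,-})\bigr).
\]
The second map induces an equivalence on $\Hom(-,S)$, by \ref{S2} for $\Psi$.

As we are proving a proposition, we may order $I$ and factor the first map into
maps that change one factor at a time. Each has the form
$R(c_i)\times M(c')\to R'(c_i)\times M(c')$, where $R\to R'$ is the map $\pi$ of
$\Phi_i$. Now
\[
  \Hom(R\times M,S)\simeq\prod_{c'}\bigl(M(c')\to\Hom(R,S(c',-))\bigr),
\]
and likewise for $R'$. So the claim follows from \ref{S2} for $\Phi_i$.
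\end{proof}

By induction, every ordering of $I$ gives a smash operation on $I$, namely
$X_1\wedge(X_2\wedge\cdots\wedge X_n)$.

\subsection{The unordered smash product}

Let $I$ be an index type and $X:I\to\UU_*$. For $b:I\to B$, write $FX(b)$ for
the family $i\mapsto FX_i(b_i)$, and put
\[
  R_X(b)\defeq\prod_{i:I}FX_i(b_i).
\]

\begin{definition}
Let $Q_I(X)$ be the type of pairs $(S,q)$, where $S$ is a null family over
$B^I$ and $q:\Hom(R_X,S)$ is such that
\[
  (-)\circ q:\Hom(S,S')\to\Hom(R_X,S')
\]
is an equivalence for every null family $S'$ over $B^I$.
\end{definition}

The type $Q_I(X)$ lies in the next universe, but $S$ takes values in $\UU$.

\begin{lemma}\label{lem:point}
If $\Phi$ is a smash operation on $I$, then the family $b\mapsto\Phi(FX(b))$,
together with $\pi$, is an element of $Q_I(X)$.
\end{lemma}

\begin{proof}
The universal property is \ref{S2}. To see that the family is null, fix $i$ and
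the other coordinates $b'$. Let $X'$ be the family with $X'_i=X_i$ and
$X'_j=FX_j(b'_j)$ for $j\neq i$. For $x:B$, apply \ref{S1} to the decomposition
of $FX_i(x)$ into copies of $X_i$ indexed by $\pt=x$, and to the trivial
decompositions of the other factors. This gives
\[
  \Phi(FX(b',x))\simeq(\pt=x)_+\wedge\Phi(X').
\]
The type $\Phi(X')$ does not depend on $x$, so Theorem~\ref{thm:vanish} applies.
\end{proof}

\begin{theorem}\label{thm:contr}
The type $Q_I(X)$ is contractible for all $I$ and $X$.
\end{theorem}

\begin{proof}
Let $(S,q)$ and $(S',q')$ be two elements. The universal properties give maps
$S\to S'$ and $S'\to S$ under $R_X$, and show that both composites are
identities. By univalence $(S,q)=(S',q')$. So $Q_I(X)$ is a proposition. To
inhabit it we may therefore order $I$, and then Lemma~\ref{lem:point} applies to
the iterated smash product.
\end{proof}

Let $(S_X,q_X)$ be the center of $Q_I(X)$. By Lemma~\ref{lem:null}, $S_X$ is a
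pointed family, and maps from pointed families into null families are uniquely
pointed. We use this below without comment.

\begin{definition}
The \emph{unordered smash product} is
\[
  \Sm_{i:I}X_i\defeq\We_{b:B^I}S_X(b).
\]
The pointed map $\pi$ is the composite
\[
  \prod_iX_i\xrightarrow{\;\prod\eta\;}R_X(\pt)\xrightarrow{\;q_X\;}
  S_X(\pt)\xrightarrow{\;\inc_{\pt}\;}\Sm_{i:I}X_i.
\]
Pointed maps $f_i:X_i\to Y_i$ induce $R_f:\Hom(R_X,R_Y)$. Let $S_f$ be the
unique map with $S_f\circ q_X=q_Y\circ R_f$, and put $\Sm f\defeq\We_bS_f(b)$.
\end{definition}

The uniqueness of $S_f$ shows that identities and composites are preserved. Each
of the three maps making up $\pi$ is natural. So $\Sm_I$ is an operation on $I$.

\begin{lemma}\label{lem:compare}
For every smash operation $\Phi$ on $I$ there is a morphism
$\gamma:\Sm_I\to\Phi$ whose components are equivalences.
\end{lemma}

\begin{proof}
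Lemma~\ref{lem:point} and Theorem~\ref{thm:contr} give equivalences
$h_X(b):S_X(b)\simeq\Phi(FX(b))$ with $h_X\circ q_X=\pi^\Phi$. Write
$\varepsilon_b$ for the family of maps $\varepsilon_{b_i}:FX_i(b_i)\to X_i$. By
\ref{S1}, the maps $\Phi(\varepsilon_b)$ form a wedge decomposition of
$\Phi(X)$. So there is a pointed equivalence $\gamma_X$ with
\[
  \gamma_X\circ\inc_b=\Phi(\varepsilon_b)\circ h_X(b)\qquad\text{for all }b.
\]

Let $f:X\to Y$ be a family of pointed maps. The maps $h_Y\circ S_f$ and
$\Phi(Ff)\circ h_X$ both become $\pi^\Phi\circ R_f$ after precomposition with
$q_X$. Their target is null, so they are equal. For every $b$ we then have, as
pointed maps,
\begin{align*}
  \gamma_Y\circ\Sm f\circ\inc_b
  &=\Phi(\varepsilon_b)\circ\Phi(Ff)\circ h_X(b)\\
  &=\Phi(f)\circ\Phi(\varepsilon_b)\circ h_X(b)
   =\Phi(f)\circ\gamma_X\circ\inc_b.
\end{align*}
Hence $\gamma$ is natural. Finally,
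\[
  \gamma_X(\pi x)=\Phi(\varepsilon_{\pt})\bigl(\pi^\Phi(\eta x)\bigr)
  =\pi^\Phi(\varepsilon_{\pt}\eta x)=\pi^\Phi(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rigid}
If $\alpha,\alpha':\Phi\to\Phi'$ are morphisms of smash operations, then
$\alpha_X=\alpha'_X$ for every $X$.
\end{lemma}

\begin{proof}
The families of maps $\alpha_{FX(b)}$ and $\alpha'_{FX(b)}$ agree after
precomposition with $\pi$, and their target $\Phi'(FX(-))$ is null. By \ref{S2}
and Lemma~\ref{lem:null}(\ref{n3}) they are equal as families of pointed maps.
So for every $b$,
\[
  \alpha_X\circ\Phi(\varepsilon_b)=\Phi'(\varepsilon_b)\circ\alpha_{FX(b)}
  =\Phi'(\varepsilon_b)\circ\alpha'_{FX(b)}=\alpha'_X\circ\Phi(\varepsilon_b).
\]
The maps $\Phi(\varepsilon_b)$ form a wedge decomposition, so
$\alpha_X=\alpha'_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (\ref{it:ex}) is proved above. For (\ref{it:exist}) it remains to check
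that $\Sm_I$ satisfies \ref{S1} and \ref{S2}. These are propositions, so we may
order $I$. Lemma~\ref{lem:compare} then gives an invertible morphism to the
iterated smash product. Condition \ref{S1} transfers along it by naturality, and
\ref{S2} by compatibility with $\pi$.

For (\ref{it:unique}), compose the morphism of Lemma~\ref{lem:compare} for
$\Phi'$ with the inverse of the one for $\Phi$, and apply
Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Unordered cup products}

Let $I$ be an index type and let $d_i$, for $i:I$, be positive even integers
with sum $d$. The projections of $\prod_iK_{d_i}$ define cohomology classes.
These commute, so they have a product $\kappa:H^d(\prod_iK_{d_i})$ that is
independent of any ordering.

\begin{lemma}\label{lem:cup}
The type of pointed maps $\mu:\Sm_{i:I}K_{d_i}\to K_d$ such that $\mu\circ\pi$
has class $\kappa$ is contractible.
\end{lemma}

\begin{proof}
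We may order $I$ and replace $\Sm_I$ by the iterated smash product. The iterated
cup product is an element. By \eqref{eq:adj} and \ref{C2}, the pointed maps from
the smash product to $K_d$ form a set. So to prove two elements $\mu,\mu'$
equal, we may assume given a homotopy $\mu\circ\pi\sim\mu'\circ\pi$.

We show by induction on the number of factors that such a homotopy implies
$\mu=\mu'$, for any pointed maps from an iterated smash product to a loop space
$Z$. For one factor this is \ref{C3}. Otherwise write the domain as
$X_1\wedge X'$. The adjoint maps $X_1\to\Map(X',Z)$ agree at each point of
$X_1$, by the induction hypothesis. Since $\Map(X',Z)$ is a loop space, they are
equal by \ref{C3}.
\end{proof}

Let $\mu_I$ be this map, and for $x:\prod_iK_{d_i}$ put
$\Cu_{i:I}x_i\defeq\mu_I(\pi x)$. For a fixed $I$, this induces the cup product
on cohomology classes. For $I=\Fin(2)$ it is $x_1\smile x_2$, by uniqueness.

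\begin{lemma}\label{lem:cupfubini}
There are paths
\[
  \Cu_{i:I}\pt=\pt,\qquad
  \Cu_{i:I}\Cu_{j:J_i}x_{ij}=\Cu_{(i,j):\sum_iJ_i}x_{ij}.
\]
\end{lemma}

\begin{proof}
The first holds because $\pi$ and $\mu_I$ are pointed. For the second, let $\mu$
be the Fubini equivalence of Corollary~\ref{cor:fubini} followed by
$\mu_I\circ\Sm_i\mu_{J_i}$. Then $\mu(\pi x)$ is the left side, and
$\mu\circ\pi$ has class $\kappa$. So $\mu=\mu_{\sum_iJ_i}$ by
Lemma~\ref{lem:cup}.
\end{proof}

These paths are functions of the index types, so they remain available when the
index types vary in a family. The underlying set of a torsor $\ell:L$ is an
index type with $p$ elements. For $n\geq1$ define the \emph{total power}
\[
  \Pow:H^{2n}(X)\to H^{2np}(X\times L),\qquad
  \Pow(x)(\xi,\ell)\defeq\Cu_{i:\ell}\,x(\xi).
\]

\begin{lemma}\label{lem:pow}
The total power is natural in $X$, and:
\begin{enumerate}
\item\label{p1} $\Pow(0)=0$, and $\Pow(x)$ restricts to $x^p$ on
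  $X\times\{\pt\}$;
\item\label{p2} $\Pow(x)$ is invariant under the self-equivalences of
  Lemma~\ref{lem:kunneth};
\item\label{p3} $\Pow(xy)=\Pow(x)\Pow(y)$;
\item\label{p4} $\Pow(\Pow(x)):H^*(X\times L\times L)$ is invariant under
  exchanging the two copies of $L$;
\item\label{p5} $\Pow(u):H^*(L\times L)$ restricts to zero on the diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Naturality, (\ref{p1}) and (\ref{p2}) follow from the definition and the first
path of Lemma~\ref{lem:cupfubini}. For (\ref{p3}) and (\ref{p4}), apply the
second path on both sides of the equivalences
$\ell\times\Fin(2)\simeq\Fin(2)\times\ell$ and
$\ell\times\ell'\simeq\ell'\times\ell$.

For (\ref{p5}), represent $u$ by a pointed map. Each element $i:\ell$
trivializes the torsor $\ell$, and so gives a path $u(\ell)=\pt$. Hence the
family $i\mapsto u(\ell)$ on $\ell$ is equal to the family of base points, and
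$\Cu_{i:\ell}u(\ell)=\pt$.
\end{proof}

\subsection{Construction of the reduced powers}

\begin{proof}[Proof of Theorem~\ref{thm:steenrod}]
\emph{Positive even degrees.} Let $x:H^{2n}(X)$ with $n\geq1$. By
Lemma~\ref{lem:kunneth}, $\Pow(x)=\sum_jx_ju^j$ modulo $v$, where $x_j$ has
degree $2np-2j$ and is natural in $x$. By Lemma~\ref{lem:pow}(\ref{p2}),
$(a^j-1)x_j=0$ for every unit $a$. So $x_j=0$ unless $p-1$ divides $j$. We also
have $x_j=0$ if its degree is less than $2n$. It suffices to check this for the
universal class on $K_{2n}$, where it follows from \ref{C2} in positive degrees
and from $\Pow(0)=0$ in degree zero.

Put $w\defeq-u^{p-1}$. We can thus define $P^ix$ by
\begin{equation}\label{eq:def}
  \Pow(x)=\sum_{i=0}^n P^i(x)\,w^{n-i}\pmod v,
\end{equation}
with $P^ix=0$ for $i>n$. Lemma~\ref{lem:pow} gives $P^i0=0$, $P^nx=x^p$, and the
Cartan formula for classes of positive even degree.

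By \ref{C2}, $P^0$ is multiplication by a scalar $\lambda_n$ in degree $2n$.
Restricting \eqref{eq:def} for $x=u$ to the diagonal gives
$u^p-\lambda_1u^p=0$ modulo $v$, by Lemma~\ref{lem:pow}(\ref{p5}). So
$\lambda_1=1$. The Cartan formula then gives $P^0(u^n)=u^n$, so $\lambda_n=1$.

\emph{Other degrees.} In degree zero put $P^0\defeq\id$ and $P^i\defeq0$ for
$i>0$. If $x$ has odd degree, then $P^i(\sigma x)$ restricts to $P^i0=0$ on
$\{\pt\}\times X$. So it equals $\sigma y$ for a unique $y$, and we put
$P^ix\defeq y$. Property (1) now holds in all degrees: in degree $2n-1$ use
$(\sigma x)^p=0$, and in degree zero use $x^p=x$.

Stability holds in odd degrees by definition, and in degree zero by (1). Let $x$
have positive even degree, and let $\sigma'$ be the class of a second circle.
For $i>0$ we have $P^i(\sigma'\sigma)=0$, since the torus has no cohomology
above degree $2$. The Cartan formula gives
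\[
  \sigma'P^i(\sigma x)=P^i(\sigma'\sigma x)=\sigma'\sigma P^ix,
\]
which proves stability.

To obtain the Cartan formula in general, multiply $x$ and $y$ by classes of
separate circles until both have positive even degree, and use stability. The
same sign appears on both sides, because the $P^i$ have even degree.

For additivity, let $\sigma_1,\sigma_2$ be the classes of the two circles in
$\Sc\vee\Sc$. A class on $(\Sc\vee\Sc)\times X$ is determined by its two
restrictions to $\Sc\times X$, by the Mayer--Vietoris sequence. So stability
gives $P^i(\sigma_1x+\sigma_2y)=\sigma_1P^ix+\sigma_2P^iy$. Now pull back along
the pinch map $\Sc\to\Sc\vee\Sc$.

\emph{The Adem relations.} The rest is the calculation of Bullett and Macdonald
\cite{BM}. By stability we may assume that $x$ has degree $2n>0$. Put
$P_\tau\defeq\sum_i\tau^iP^i$ for an indeterminate $\tau$. This is additive and
multiplicative, and by (1),
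\[
  P_\tau v=v,\qquad P_\tau u=u(1-\tau w),\qquad
  P_\tau w=w(1-\tau w)^{p-1}.
\]
In particular the $P^i$ preserve the ideal $(v)$.

Denote the classes of the second copy of $L$ by primes. We calculate modulo $v$
and $v'$, and invert the non-zero-divisors $w$, $w'$ and $w'-w$. Put
$\omega\defeq w(1-w/w')^{p-1}$. Two applications of \eqref{eq:def} give
\begin{align*}
  \Pow(\Pow(x))
  &=(w')^{np}\sum_{i,j}P^jP^i(x)\,(w')^{-j}\omega^{n-i}\\
  &=\bigl(ww'(w'-w)^{p-1}\bigr)^n
    \sum_{i,j}P^jP^i(x)\,(w')^{-j}\omega^{-i}.
\end{align*}
The left side and the first factor on the right are symmetric in $w$ and $w'$,
so the last sum is too. Put $a\defeq1/w'$ and $b\defeq1/w$, so that
$1/\omega=b^p/(b-a)^{p-1}$. Take the part of the sum with $i+j=N$ and multiply
it by $(b-a)^{(p-1)N}$. We find that the polynomial
\[
  \sum_{i+j=N}P^jP^i(x)\,\bigl(a(b-a)^{p-1}\bigr)^j\,b^{pi}
\]
is symmetric in $a$ and $b$. Compare its values at $(a,b)=(t,1)$ and $(1,t)$.
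With $\theta\defeq(1-t)^{p-1}$ and $\tau\defeq t\theta$, this gives
\[
  \sum_j\tau^jP^jP^{N-j}x=\sum_j\theta^{N-j}t^{pj}P^{N-j}P^jx.
\]
Take $N=r+k$, multiply by $d\tau/\tau^{r+1}$, and take the residue at $t=0$. On
the left we get $P^rP^kx$. Since $d\tau=(1-t)^{p-2}dt$ in characteristic $p$,
the coefficient of $P^{r+k-j}P^jx$ on the right is the coefficient of
$t^{r-pj}$ in $(1-t)^{(p-1)(k-j)-1}$. This is the stated relation.
\end{proof}

\section{Interpretation in higher toposes}\label{sec:topos}

Homotopy type theory can be interpreted in every Grothendieck
$(\infty,1)$-topos $\mathcal E$ \cite{Shulman}. We have used pushouts only
through their universal property and descent, so it is enough that the universes
be closed under them up to equivalence. The pointed objects of $\mathcal E$
already carry a symmetric monoidal smash product, and we should check that our
action of $\Sigma_n$ is the one it provides.

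\begin{theorem}
For every $n\geq1$, the interpretation of $\Sm_I$ on $n$-element types is the
$n$-fold smash product of $\mathcal E$ with its usual $\Sigma_n$-equivariance.
\end{theorem}

\begin{proof}
For each object $Z$, the smash product on $(\mathcal E_{/Z})_*$ is symmetric
monoidal, and so is the functor adjoining a base point \cite{GGN}. This
structure is compatible with pullback in $Z$. It gives a $\Sigma_n$-equivariant
functor $(\mathcal E_{/Z})_*^n\to(\mathcal E_{/Z})_*$. It also gives an
equivariant natural transformation
$\prod_iX_i\to\bigwedge_i(X_i)_+\to\bigwedge_iX_i$. Both are natural in $Z$.

The type of $n$-element types is pointed and connected with loop group
$\Sigma_n$, so it is interpreted by the constant object $B\Sigma_n$. The type of
pairs $(I,X)$ is accordingly the quotient of $(\UU_*)^n$ by $\Sigma_n$. The same
holds for the types of families of pointed maps and of composable pairs of such.
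Before the quotient is taken, these types represent the small objects, arrows
and composable pairs of $(\mathcal E_{/Z})_*^n$. By the Yoneda lemma, the
equivariant functor and transformation therefore define an operation $\Phi$ on
the generic $n$-element type.

Conditions \ref{S1} and \ref{S2} are propositions, so they may be checked after
pulling back along the effective epimorphism $1\to B\Sigma_n$. There $\Phi$ is
the iterated binary smash product, which is a smash operation.
Lemma~\ref{lem:compare} now gives an equivalence $\Sm_I\simeq\Phi$ over
$B\Sigma_n$, that is, an equivariant one.
\end{proof}

\section{Conclusion and future research}\label{sec:conclusion}

We have constructed the function
\[
  \Sm:\prod_{n\geq1}\;\prod_{I:B\Sigma_n}\bigl((I\to\UU_*)\to\UU_*\bigr),
\]
shown that it is determined by two properties of the binary smash product, and
derived from it the reduced powers at all odd primes. The proofs have not been
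checked by machine.

We have not derived the Adem relations that involve the Bockstein. For these one
must identify the coefficients of the classes $vu^j$ in the total power.

We have also not constructed unordered joins of arbitrary types. The type
$\Sm_{i:I}\Sigma A_i$ plays the role of the suspension of the join of the $A_i$,
but the join itself is not obtained by collapsing part of a product, so our
universal property does not apply to it. It would be interesting to know whether
some other contractible type of auxiliary data describes it.

\end{document}
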